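\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of existence and uniqueness\\ for the Barnes--Wall lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Griess characterized the Barnes--Wall lattices by a recursive gluing condition. We give a short elementary proof of his theorem. Its main step is a computation with two $2\times2$ block matrices, which classifies the lattices on which an extraspecial group acts trivially modulo $1+i$. The same method determines the isometry group. We also show that the hypothesis Griess added in his corrigendum is needed exactly from rank $64$ on: the theorem as first stated is true in ranks $4,8,16,32$ and false in every higher rank $2^d$.
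\end{abstract}

\section{Introduction}

Lattices are positive definite. We write $x\cdot y$ for the inner product and call $x\cdot x$ the norm of $x$. The minimum nonzero norm, the dual and the Gram determinant of $L$ are $\mu(L)$, $L^*$ and $\det L$. Let $G_m\cong 2^{1+2m}_+.\Omega^+(2m,2)$ be the Bolt--Room--Wall group; we define it concretely in Section~3.

Let $d\ge2$. Put $s=1$ if $d$ is even and $s=0$ if $d$ is odd. Following Griess \cite{G1,G2}, a quadruple $(L,L_1,L_2,t)$ satisfies \emph{condition $X(2^d)$} if the following hold.
\begin{enumerate}
\item[(a)] $L$ is an even lattice of rank $2^d$ containing an orthogonal sum $L_1\perp L_2$, where $L_1\cong L_2$ have rank $2^{d-1}$.
\item[(b)] If $d=2$, then $L\cong D_4$ and $L_1\cong L_2\cong A_1^2$. If $d\ge3$, then $2^{-s/2}L_1$ and $2^{-s/2}L_2$ are first entries of quadruples satisfying $X(2^{d-1})$.
\item[(c)] $\mu(L)=2^{\lfloor d/2\rfloor}$.
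\item[(d)] $L^*/L$ is trivial for odd $d$, and is $(\ZZ/2)^{2^{d-1}}$ for even $d$.
\item[(e)] $t\in\Aut(L)$ is an involution interchanging $L_1$ and $L_2$, with $(t-1)L\subseteq L_1\perp L_2$.
\item[(f)] $\Aut(L)$ has a subgroup $H\cong G_{d-1}$ which commutes with $t$ and stabilizes $L_1$ and $L_2$, hence also the projections of $L$ to their spans.
\end{enumerate}
The lattice $L$ is then said to be \emph{of Barnes--Wall type}. Griess asks that $H$ be a ``natural'' copy of $G_{d-1}$; by Lemma~\ref{natural} this is automatic.

\begin{theorem}[Griess]\label{main}
For every $d\ge2$, a lattice $B_d$ of Barnes--Wall type of rank $2^d$ exists and is unique up to isometry. In fact the whole quadruple is unique up to isometry.
\end{theorem}

This is the main theorem of \cite{G1} (Theorem 3.5; we use the arXiv numbering), as corrected in \cite{G2}. The 2004 statement had only (a)--(e), and the corrigendum added (f). We settle the original statement too.

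\begin{theorem}\label{orig}
Delete \textup{(f)} from the definition, at every level of the recursion. Then $B_d$ is still the only lattice of Barnes--Wall type for $2\le d\le5$. For every $d\ge6$ there is another one, not isometric to $B_d$.
\end{theorem}

Finally, we reprove the main corollary \cite[Corollary 3.6]{G1}.

\begin{theorem}\label{aut}
Let $d\ge2$. Up to similarity, $B_d$ is the only lattice of rank $2^d$ with a group of isometries isomorphic to $G_d$. We have $B_3\cong E_8$, and $\Aut(B_d)=G_d$ for $d\ge4$.
\end{theorem}

\paragraph{Previous work.}
The lattices are due to Barnes and Wall \cite{BW}. Their groups were determined by Bolt, Room and Wall \cite{BRW,W}, and independently by Brou\'e and Enguehard \cite{BE}. Short constructions are known. We use Forney's squaring construction over $\ZZ[i]$ \cite{F}, in the form found in \cite{MN}, and claim no novelty for it. Nebe, Rains and Sloane \cite[\S5]{NRS} give a tensor construction over $\ZZ[\sqrt2]$ and determine the order spanned by the real Clifford group.

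The only proof of Theorem~\ref{main} that I know is Griess's. It rests on the classification of $G_m$-invariant lattices \cite[8.14]{G1}, which he reaches in three stages:
\begin{itemize}
\item he proves that ``commutator density'' is equivalent to two generation properties \cite[\S2]{G2};
\item he shows that $G_m$ preserves the lattice, using maximal parabolic subgroups of $\Omega^+(2m,2)$ \cite[8.4]{G1};
\item he proves irreducibility of the resulting modules in odd characteristic and in characteristic $2$ \cite[8.12, 8.13]{G1}.
\end{itemize}

\paragraph{What is new.}
Griess introduced commutator density and showed that the Barnes--Wall lattices have it. Our observation is that it \emph{characterizes} them, for the simple reason given in Lemma~\ref{key}. It follows at once both that $G_m$ preserves these lattices and that it preserves no others. This replaces all three stages. No theory of finite orthogonal groups, modular representations or codes is needed, and ranks $8$ and $16$ need no separate treatment.

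Sections 2--4 contain the complete proof of Theorem~\ref{main}. Sections 5--7 are supplements proving Theorems~\ref{orig} and~\ref{aut}. The corrigendum gives no counterexample to the original statement, and those in Theorem~\ref{orig} appear to be new. We do not discuss the Ypsilanti lattices, a separate topic of \cite{G1}.

\section{The construction}

We regard a Hermitian space as a real Euclidean space, and lattices in it have full rank. A lattice $P$ is \emph{Gaussian} if $iP=P$. Put $\phi=1+i$. Multiplication by $\phi$ doubles norms, and a Gaussian lattice satisfies $\bar\phi P=\phi P$ and $\phi^2P=2P$. Define
\[
S(P)=\{(u,v)\in P\oplus P:\ u-v\in\phi P\}.
\]
This Gaussian lattice is generated by the vectors $(u,u)$ and $(\phi u,0)$ with $u\in P$. We have $S(\lambda P)=\lambda S(P)$ for $\lambda\in\CC^\times$, and
\begin{equation}\label{S}
\mu(S(P))=2\mu(P),\qquad S(P)^*=\phi^{-1}S(P^*).
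\end{equation}
For the first formula, a nonzero vector of $S(P)$ has either two nonzero entries in $P$ or one in $\phi P$. For the second, testing on generators shows that $(a,b)\in S(P)^*$ if and only if $a\in\phi^{-1}P^*$ and $a+b\in P^*$. Here $a+b$ may be replaced by $a-b$, because $2a\in P^*$.

Now define
\[
B_1=\ZZ[i],\qquad B_d=S(B_{d-1}^*)\quad(d\ge2).
\]
By \eqref{S}, $B_d^*=\phi^{-1}S(B_{d-1})$, so induction gives
\begin{equation}\label{B}
B_d^*=B_d\ \ (d\text{ odd}),\qquad B_d^*=\phi^{-1}B_d\ \ (d\text{ even}),\qquad \mu(B_d)=2^{\lfloor d/2\rfloor}.
\end{equation}
For $d\ge2$ put $K=\phi B_{d-1}^*$, so that $K\cong2^{s/2}B_{d-1}$, and let $T(u,v)=(v,u)$. The \emph{standard quadruple} is
\[
(B_d,\ K\oplus0,\ 0\oplus K,\ T).
\]

It satisfies (a)--(e), by induction on $d$. Indeed, \eqref{B} gives integrality, (c) and (d), since $\phi^{-1}B_d/B_d$ has exponent $2$ and order $2^{2^{d-1}}$. The lattice $K$ is even, and each generator $(u,u)$ or $(\phi u,0)$ has the same norm as $\phi u\in K$. So $B_d$ is even, which gives (a). Condition (b) follows from $K\cong2^{s/2}B_{d-1}$ and the fact that $B_2$, the set of vectors in $\ZZ^4$ with even coordinate sum, is $D_4$. Condition (e) is immediate from the definition of $S$. We check (f), at every level, in Section~4.

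\section{Commutator dense lattices}

Let $V_1=\CC$ and $V_{m+1}=V_m\oplus V_m$. Thus $B_m\subset V_m$, and $V_m$ has real dimension $n=2^m$. Let $R_1$ be the group generated by multiplication by $i$ and complex conjugation. Let $R_{m+1}$ be generated by $R_m$, acting diagonally, and the maps
\[
T(u,v)=(v,u),\qquad Z(u,v)=(u,-v).
\]
In real coordinates, with $T$ and $Z$ read as $2\times2$ matrices,
\[
R_m=\{\pm g_1\otimes\cdots\otimes g_m:\ g_k\in\{1,T,Z,TZ\}\}.
\]
This is the extraspecial group $2^{1+2m}_+$. Any two of its elements commute or anticommute. Taken up to sign, its elements form an orthogonal basis of the real $n\times n$ matrices for the form $\tr(a^{\mathsf T}b)$, and each has norm $n$.

Let $N_m$ be the normalizer of $R_m$ in the orthogonal group of $V_m$. \emph{We define $G_m$ to be the group of rational matrices in $N_m$.}

If $f\in R_m$ and $f^2=-1$, then
\begin{equation}\label{zeta}
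(1+f)/\sqrt2\in N_m
\end{equation}
(compare \cite[9.1]{G1}). Indeed, this matrix is orthogonal because $f^{\mathsf T}=-f$, and each $g\in R_m$ either commutes with it or satisfies $g(1+f)=(1+f)(-fg)$. In particular $\zeta:=\phi/\sqrt2$ lies in $N_m$.

Call a Gaussian lattice $\Lambda\subset V_m$ \emph{commutator dense}, or \emph{CD}, if
\[
(g-1)\Lambda\subseteq\phi\Lambda\qquad\text{for all }g\in R_m .
\]
Such a lattice is $R_m$-invariant. It also satisfies $(g+1)\Lambda\subseteq\phi\Lambda$, because $-g\in R_m$. Since $gh-1=(g-1)h+(h-1)$, it is enough to check the definition on generators of $R_m$.

\begin{lemma}\label{perm}
If $\Lambda$ is CD and $\sigma\in N_m$, then $\sigma\Lambda$ is CD. In particular $\phi\Lambda=\sqrt2\,\zeta\Lambda$ is CD.
\end{lemma}

\begin{proof}
The lattice $\sigma\Lambda$ is $R_m$-invariant, hence Gaussian. Put $f=\sigma^{-1}i\sigma\in R_m$. The inclusion $(1+f)\Lambda\subseteq\phi\Lambda$ is an equality, since both sides are isometric to $\sqrt2\Lambda$. So for all $g\in R_m$,
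\[
(\sigma g\sigma^{-1}-1)\sigma\Lambda\subseteq\sigma\phi\Lambda=\sigma(1+f)\Lambda=\phi\sigma\Lambda.\qedhere
\]
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
The CD lattices in $V_{m+1}$ are exactly the lattices $S(P)$ with $P$ a CD lattice in $V_m$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset V_m\oplus V_m$ be CD, and let $P$ be its projection to the first summand. By definition, $\Lambda$ is mapped into itself by
\[
\bar\phi^{-1}(1+Z):(u,v)\mapsto(\phi u,0),\qquad
\phi^{-1}(1+T):(u,v)\mapsto\phi^{-1}(u+v,u+v).
\]
Applying these in turn to $(u,v)\in\Lambda$ gives $(\phi u,0)$ and then $(u,u)$. So $P$ is a lattice, it inherits the CD property, and $S(P)\subseteq\Lambda$. Also $(1-T)(u,v)\in\phi\Lambda$ gives $u-v\in\phi P$. Hence $\Lambda=S(P)$.

Conversely, let $P$ be CD, let $(u,v)\in S(P)$, and let $g\in R_m$. The images of $(u,v)$ under $T-1$, $Z-1$ and $g-1$ are
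\[
(v-u,\,u-v),\qquad(0,\,-2v),\qquad((g-1)u,\,(g-1)v).
\]
In each pair both entries lie in $\phi P$ and their difference lies in $\phi^2P=2P$. For the third pair this uses that $\phi P$ is CD. So all three lie in $S(\phi P)=\phi S(P)$.
\end{proof}

\begin{prop}\label{class}
For a lattice $\Lambda\subset V_m$ the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $\Lambda$ is CD;
\item[\textup{(ii)}] $\Lambda=rB_m$ or $\Lambda=r\phi B_m$ for some real $r>0$;
\item[\textup{(iii)}] $\Lambda$ is $G_m$-invariant.
\end{enumerate}
In particular, if $\Lambda$ is CD, the only CD lattices with the same determinant are $\Lambda$ and $\zeta\Lambda$.
\end{prop}

\begin{proof}
(i)$\Leftrightarrow$(ii). A Gaussian lattice in $\CC$ has the form $\lambda\ZZ[i]$. It is invariant under conjugation exactly when $\arg\lambda\in\frac\pi4\ZZ$. So the $R_1$-invariant lattices are those in (ii). They are CD, because $R_1$ acts on $\Lambda/\phi\Lambda$, which has order $2$. Lemma~\ref{key} and \eqref{B} now give the equivalence for all $m$ by induction. The last sentence of the proposition follows.

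(ii)$\Rightarrow$(iii). By Lemma~\ref{perm}, $N_m$ permutes the two lattices $B_m$ and $\zeta B_m$. The first consists of rational vectors and the second does not. So $G_m$ fixes both.

(iii)$\Rightarrow$(i). Since $R_m\le G_m$, the lattice is Gaussian, and the case $m=1$ was done above. Let $m\ge2$. If $f\in R_m$ and $f^2=-1$, then the rational matrix $\phi^{-1}(1-f)$ lies in $G_m$ by \eqref{zeta}. Hence $(f-1)\Lambda=\phi\Lambda$. These elements $f$ generate $R_m$: with subscripts denoting tensor positions, they include $J_l=T_lZ_l$, $T_kJ_l$ and $Z_kJ_l$ for all $k\ne l$.
\end{proof}

\paragraph{Remark on terminology.}
The proof shows that $G_m$ is the stabilizer of $B_m$ in $N_m$, and has index $2$. It is classical that $N_m/R_m\cong O^+(2m,2)$; see \cite{BRW} or \cite[\S2]{NRS}. For $m\ne2$ the only subgroup of index $2$ in this quotient is $\Omega^+(2m,2)$. For $m=2$ we get $|G_2|=1152$, so $G_2=\Aut(D_4)$. Thus $G_m$ is the group called $BRW^0(2^m,+)$ in \cite{G1,G2}. This remark serves only to match names.

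\begin{lemma}\label{natural}
Let $H\cong G_m$ be a group of isometries of a lattice in a Euclidean space $W$ of dimension $2^m$. Then some isometry $W\to V_m$ carries $H$ to $G_m$.
\end{lemma}

\begin{proof}
The group $R_m$ has order $2\cdot4^m$ and has $4^m$ linear characters. So $V_m$ affords its only nonlinear irreducible character, and is its only faithful representation of degree $2^m$. Equivalent orthogonal representations are isometric, so we may assume that $W=V_m$ and $R_m\le H\le N_m$. Since $H$ preserves a lattice, $\tr(g^{\mathsf T}\sigma)\in\ZZ$ for all $g\in R_m$ and $\sigma\in H$. Expanding $\sigma$ in the orthogonal basis given by $R_m$ shows that $\sigma$ is rational. So $H\le G_m$, and these finite groups have the same order.
\end{proof}

\section{Proof of Theorem \ref{main}}

\paragraph{Existence.}
Only (f) remains to be checked for the standard quadruple. By Proposition~\ref{class}, $G_{d-1}$ preserves $P=B_{d-1}^*$ and $K=\phi P$. Acting diagonally, it therefore preserves $B_d=S(P)$, $K\oplus0$ and $0\oplus K$, and it commutes with $T$.

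\paragraph{Uniqueness.}
Let $(L,L_1,L_2,t)$ satisfy $X(2^d)$. Put $K=L_1$, and let $W$ be its real span. Identify $W\oplus W$ with the span of $L$ by $(u,v)\mapsto u+tv$. Then $t(u,v)=(v,u)$ and $L_2=0\oplus K$. Let $P\supseteq K$ be the projection of $L$ to the first summand. By (e), $u-v\in K$ whenever $(u,v)\in L$. Since $0\oplus K\subseteq L$, it follows that
\begin{equation}\label{glue}
L=\{(u,v)\in P\oplus P:\ u-v\in K\}.
\end{equation}
In particular $P$ is a lattice, and a block triangular basis shows that $\det L=\det P\det K$.

Put $\ell=\dim W=2^{d-1}$. By (b) and (d), the pair $(\det L,\det K)$ is $(2^\ell,2^\ell)$ for even $d$ and $(1,2^{\ell/2})$ for odd $d$. So $\det P$ depends only on $d$, and in both cases
\begin{equation}\label{det}
\det K=2^\ell\det P=\det(\sqrt2P).
\end{equation}

Now we use (f). The group $H$ acts diagonally on $W\oplus W$, hence faithfully on $W$, and it preserves $P$ and $K$. By Lemma~\ref{natural} we may take $W=V_{d-1}$ and $H=G_{d-1}$. By Proposition~\ref{class}, $P$ and $K$ are CD, and \eqref{det} forces $K=\sqrt2P$ or $K=\sqrt2\,\zeta P=\phi P$. As $\sqrt2P\not\subseteq P$, we have $K=\phi P$ and $L=S(P)$.

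Finally, $\det P$ has the same value as in the standard quadruple, so $P$ is $B_{d-1}^*$ or $\zeta B_{d-1}^*$. Thus our quadruple is the standard one or its image under the isometry $\zeta$. \qed

\section{Angles between minimal vectors}

Both supplements use the following lemma. Its conclusions are known \cite{BE,G1}, and the argument for (i) is as in \cite[8.8]{G1}. Parseval's identity for the basis $R_m$ is a standard tool for stabilizer states. See \cite{KS} for the link between those states and minimal vectors, and \cite{CHHY} for a recent use of the identity on Barnes--Wall lattices.

\begin{lemma}\label{angles}
Let $x,y$ be minimal vectors of a CD lattice $\Lambda\subset V_m$ with minimum $\mu$. Put $R=R_m$, $n=2^m$ and $A_x=\{g\in R: gx=\pm x\}/\{\pm1\}$.
\begin{enumerate}
\item[\textup{(i)}] The orbit $Rx$ consists of an orthogonal basis of $V_m$ and its negatives.
\item[\textup{(ii)}] If $x\cdot y\ne0$, then $(x\cdot y)^2/\mu^2=|A_x\cap A_y|/n$. This number is a power of $2$.
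\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $g\in R$, the vectors $x\pm gx$ lie in $\phi\Lambda$, which has minimum $2\mu$. Their norms add up to $4\mu$. So either one vanishes or both have norm $2\mu$; that is, $gx=\pm x$ or $gx\perp x$. The orbit spans $V_m$ because $R$ spans the matrix algebra.

(ii) Parseval's identity for the matrices $xx^{\mathsf T}$ and $yy^{\mathsf T}$ reads
\[
(x\cdot y)^2=\frac1n\sum_{g\in R/\{\pm1\}}(x\cdot gx)(y\cdot gy).
\]
By (i), a term vanishes unless $gx=\pm x$ and $gy=\pm y$. In that case the signs agree, since $gx\cdot gy=x\cdot y\ne0$, and the term is $\mu^2$.
\end{proof}

\section{Proof of Theorem \ref{orig}}

\paragraph{Uniqueness for $d\le5$.}
Equations \eqref{glue} and \eqref{det} did not use (f). Also $P\subseteq K^*$, because $L$ is integral. We take the values of $d$ in order; the case $d=2$ is part of (b).

For $d=3$ or $5$, the preceding case gives $K\cong B_{d-1}$. Since $\det P\det K=1$, we have $P=K^*$. So \eqref{glue} determines $L$.

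For $d=4$ we use three classical facts (\cite[Ch.~V]{Se}, \cite[Ch.~VI, \S4, Ex.~1]{Bou}). The only even unimodular lattice of rank $8$ is $E_8$. Each of the $120$ nonsingular classes of the quadratic space $E_8/2E_8$ contains a vector of norm $2$. And $\Aut(E_8)=W(E_8)$ induces the full orthogonal group of that space.

We may therefore take $K=\sqrt2E_8$. Then $Q=\sqrt2P$ satisfies $2E_8\subseteq Q\subseteq E_8$, and $[Q:2E_8]=16$ by \eqref{det}. Since $(u,u)\in L$ for $u\in P$, condition (c) gives $\mu(Q)\ge4$. So $Q/2E_8$ is a totally singular subspace of dimension $4$. By Witt's theorem it is unique up to $\Aut(E_8)$, and again \eqref{glue} determines $L$.

\paragraph{Counterexamples for $d\ge6$.}
We change the complex structure of $B_5$ and then continue the recursion. Write $B_5=S(P)$, where $P=B_4^*\subset\CC^4\oplus\CC^4$. Let $f=TZ\in R_4$, so that $f(a,b)=(-b,a)$. Define an isometry $j$ of $V_5=V_4\oplus V_4$ by
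\[
j(u,v)=(iu,fv).
\]
Then $j^2=-1$. Also $j$ preserves $B_5$, because $i$ and $f$ act trivially on $P/\phi P$.

Let $B_5'$ be the lattice $B_5$ with $j$ as multiplication by $i$. Using this complex structure, put $B_d'=S((B_{d-1}')^*)$ for $d\ge6$. The inductive step in Section~2 applies to any Gaussian lattice satisfying \eqref{B} and (a)--(e). So every $B_d'$ satisfies (a)--(e).

We have $P=\phi^{-1}S(B_3)\supseteq B_3\oplus0$ and $B_3\supseteq B_2\oplus0$. Hence $P$ contains the norm $2$ vectors
\[
p=(1,1,0,0,0,0,0,0),\qquad q=(1-i,0,0,0,0,0,0,0).
\]
The vectors $x=(p,p)$ and $y=(q,q)$ of $B_5$ have norm $4$, and
\[
x\cdot(1+j)y=p\cdot(1+i)q+p\cdot q+p\cdot fq=2+1+0=3.
\]
So $(x,x)$ and $((1+j)y,0)$ are minimal vectors of $B_6'=S(B_5')$, of norm $8$, whose angle has cosine $3/8$. For $d>6$, the sublattice $L_1$ of $B_d'$ is similar to $B_{d-1}'$ and has the same minimum as $B_d'$. So this angle occurs between minimal vectors of every $B_d'$ with $d\ge6$. By Lemma~\ref{angles}(ii), it does not occur between minimal vectors of $B_d$. \qed

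\section{Proof of Theorem \ref{aut}}

The first assertion follows from Lemma~\ref{natural} and Proposition~\ref{class}. The lattice $B_3$ is even and unimodular of rank $8$, so it is $E_8$.

Now let $d\ge4$, $n=2^d$, $B=B_d$, $R=R_d$ and $\sigma\in\Aut(B)$. Since $\sigma$ is rational, it suffices to show that it normalizes $R$.

Note first that $B$ is generated by a set of minimal vectors which is connected under non-orthogonality. This holds for $B_2=D_4$. It passes from $P$ to $S(P)$ on taking the vectors $(u,u)$ and $(\phi u,0)$ with $u$ in such a set, since $u\cdot\phi u\ne0$.

\paragraph{Step 1: $\sigma$ preserves $\phi B$.}
Rescale so that $\mu(B)=4$. For $v\in B$, let $c(v)$ be the number of ordered pairs of minimal vectors with sum $v$. Clearly $c(\sigma v)=c(v)$.

Let $x$ be minimal. Then $v=x+ix$ is minimal in the CD lattice $\phi B$. By Lemma~\ref{angles}(i), there are $2n-2$ vectors $v'\in Rv$ orthogonal to $v$. For each of them $v\pm v'\in\phi^2B=2B$, so $(v\pm v')/2$ are minimal vectors of $B$ with sum $v$. Hence
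\[
c(x+ix)\ge2n-2\ge30 .
\]

We claim that $c(x+y)\le14$ if $y$ is minimal, $y\perp x$ and $y\notin Rx$. Choose an orthonormal basis with $Rx=\{\pm2e_k\}$ and $x=2e_1$. Since $A_{gx}=A_x$ for $g\in R$, Lemma~\ref{angles}(ii) shows that the nonzero coordinates of any minimal vector have equal absolute value.

Suppose $x+y=w+w'$, with $w,w'$ minimal and $w\ne x,y$. Then $w\perp w'$, so $w\cdot(x+y)=4$. Distinct minimal vectors have inner product at most $2$, so $w\cdot x=w\cdot y=2$. Thus $w_1=1$, and $w$ has shape $(\pm1)^40^{n-4}$. The same holds for $w'$. So $y=w+w'-x$ has integer coordinates. As $y\notin Rx$, it too has this shape, with $y_1=0$.

Now $w\cdot y=2$ forces the supports of $w$ and $y$ to meet in exactly two places, where $w$ agrees with $y$. There are $6$ choices for these places, and each fixes three nonzero coordinates of $w$. Each choice leaves at most $2$ candidates for $w$, because candidates with the fourth nonzero coordinate in different places would differ by a vector of norm $2$. So $c(x+y)\le2+6\cdot2=14$, as claimed.

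Apply this to the orthogonal minimal vectors $\sigma x$ and $\sigma(ix)$. It gives $\sigma(ix)=g\sigma x$ for some $g\in R$, so $\sigma(\phi x)=(1+g)\sigma x\in\phi B$. Since minimal vectors generate $B$, we get $\sigma(\phi B)=\phi B$.

\paragraph{Step 2: $\sigma$ normalizes $R$.}
Let $\tau\in\sigma R\sigma^{-1}$ and $h\in R$. By Step 1, both $\tau-1$ and $h-1$ map $B$ into $\phi B$ and $\phi B$ into $2B$. Therefore
\[
\tau h-h\tau=(\tau-1)(h-1)-(h-1)(\tau-1)
\]
maps $B$ into $2B$, and $\kappa=\tau^{-1}h^{-1}\tau h$ acts trivially on $B/2B$.

For minimal $x$, the vectors $(x\pm\kappa x)/2$ lie in $B$ and their norms add up to $\mu(B)$. So $\kappa x=\pm x$. Non-orthogonal minimal vectors give the same sign, so $\kappa=\pm1$ by connectedness. Thus $h^{-1}\tau h=\pm\tau$ for every $h\in R$.

Choose $r\in R$ with $\tr(r\tau)\ne0$. Each $h\in R$ conjugates $r\tau$ to $\pm r\tau$, and the trace forces the plus sign. Since $R$ spans the matrix algebra, $r\tau$ is a scalar, hence $\pm1$. So $\tau\in R$. \qed

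\end{document}
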